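\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\oc}{\hat{\mathbb C}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\tJ}{\tilde J}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal H\"older parametrizations of Julia sets]
{Optimal H\"older Parametrizations of Julia Sets of Expanding Rational Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rational semigroups, expanding semigroups, Julia set, Hausdorff dimension, local connectivity, H\"older curves, overlaps}

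\begin{abstract}
We study Julia sets of finitely generated expanding rational semigroups with arbitrary overlaps. We prove that such a Julia set is locally connected whenever it is connected, and that it is then the image of an interval under a H\"older map whose exponent is exactly the reciprocal of its Hausdorff dimension. No larger exponent is possible. We assume no open set condition, transversality, freeness or genericity. For affine generators, this removes the open set condition from Remes's parametrization theorem for self-similar sets in the complex plane. We also bound the number of large Fatou components, and we show that a component of a disconnected Julia set need not be locally connected.
\end{abstract}

\maketitle

Mathematics Subject Classification (2020). Primary 37F35; Secondary 37F15, 28A80.

\section{Introduction}

A {\bf rational semigroup} is a set of non-constant rational maps of the Riemann sphere $\oc$ that is closed under composition. The dynamical theory of these semigroups goes back to Hinkkanen and Martin \cite{HM} and to Zhou and Ren \cite{ZR}. If $G$ is generated by $f_1,\dots,f_s$, then its Julia set satisfies
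\begin{equation}\label{bss}
J(G)=f_1^{-1}(J(G))\cup\dots\cup f_s^{-1}(J(G))
\end{equation}
(see \cite{S00}). The subject therefore contains both the iteration of one rational map and the theory of planar self-similar sets. It has the difficulties of both: the maps are branched, and the sets in the union can overlap.

For an expanding semigroup with the open set condition, Sumi \cite{S05} identified the Hausdorff dimension $\HD(J(G))$ with the Bowen parameter. Sumi and Urba\'nski \cite{SU10} then showed that, in analytic families of such semigroups, $1/\HD(J(G))$ is real-analytic and plurisuperharmonic. With overlaps the Bowen parameter can be arbitrarily large, and it no longer describes the Julia set. Work in this direction has concentrated on size. It includes the results of \cite{SU13} for almost every member of a transversal family, and those of Feng and Rapaport \cite{FR} for exponentially separated holomorphic iterated function systems.

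In this paper we relate the dimension to the shape of the Julia set, at every expanding parameter. We prove that {\it a connected Julia set is a curve, that $1/\HD(J(G))$ is the best H\"older exponent of a parametrization, and that this exponent is attained}.

The closest earlier results are the following. A connected Julia set of one hyperbolic rational map is locally connected \cite[\S19]{Mi}; see \cite{Mih} for weaker forms of hyperbolicity. Hata \cite{Ha} proved local connectivity for connected attractors of finitely many contractions. Badger and Vellis \cite{BV} showed that such an attractor is a $(1/t)$-H\"older curve for every $t$ larger than its similarity dimension, which is the analogue of the Bowen parameter. Remes \cite{Re} had reached the endpoint for self-similar sets with the open set condition. Our theorem replaces the Bowen parameter by the Hausdorff dimension, which may be much smaller. It reaches the endpoint with no separation, and it allows branching.

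The proof has three parts. First, we lift the inverse branches to the universal cover of a suitable neighborhood of $J(G)$. There they become global contractions, and an argument in the spirit of Hata gives local connectivity. Such lifts are a familiar tool for expanding coverings \cite{Ne}. Second, we measure the distance between two points by the diameters of the continua in $J(G)$ that join them. In this metric we prove a packing inequality at the exponent $\HD(J(G))$, by a variant of Falconer's implicit method \cite{Fa89}. We also prove a doubling property, which rests on the planar phenomenon behind Moore's triod theorem \cite{Mo}. These two estimates take the place of the open set condition. Third, we turn them into a parametrization by touring spanning trees, as Remes did. Without regularity of a measure, the side branches must be shared carefully between the outward and return journeys. We do this with a coloring lemma of Keszegh \cite{Ke}.

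The last section contains examples, including one which shows that the connectedness hypothesis cannot be dropped by passing to components.

We remark that our method neither needs nor gives the value of $\HD(J(G))$. It also does not settle the problem, raised in \cite{SU13}, of whether the Julia sets of positive area found there have interior points. It does show that they are filled by $\frac12$-H\"older curves, as a square is.

\section{Preliminaries and the main results}

In this section we fix notation and state the results. The proofs are completed in Sections~\ref{LC} and~\ref{Main}.

\begin{dfn}[\cite{HM,ZR}]
The {\bf Fatou set} $F(G)$ of a rational semigroup $G$ is the largest open set on which $G$ is a normal family. The {\bf Julia set} is $J(G)=\oc\setminus F(G)$. We write $G=\langle f_1,\dots,f_s\rangle$ for the semigroup generated by $f_1,\dots,f_s$. M\"obius generators are allowed. For a word $\om=(\om_1,\dots,\om_n)$ in $\{1,\dots,s\}$, put $|\om|=n$ and $f_\om=f_{\om_n}\circ\dots\circ f_{\om_1}$. The empty word gives the identity.
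\end{dfn}

\begin{dfn}[\cite{S05}]
We call $G=\langle f_1,\dots,f_s\rangle$ {\bf expanding} if $J(G)\neq\emptyset$ and there are $C>0$ and $\eta>1$ such that the spherical derivative satisfies
\begin{equation}\label{exp}
\|f_\om'(z)\|\ge C\eta^{|\om|}\qquad\text{whenever } f_\om(z)\in J(G).
\end{equation}
\end{dfn}

This agrees with the definition by the skew product in \cite{S05,SU10}, because the Julia set of the skew product is completely invariant and projects onto $J(G)$.

\begin{dfn}
A {\bf continuum} is a non-empty compact connected metric space. A metric space $(K,d)$ is an {\bf $\alpha$-H\"older curve} if there are a surjection $\gamma:[0,1]\to K$ and a constant $C$ such that $d(\gamma(a),\gamma(b))\le C|a-b|^\alpha$ for all $a,b\in[0,1]$.
\end{dfn}

Our main results are as follows. In these statements $\oc$ carries the spherical distance.

\begin{thm}[{\bf Theorem A}]
Let $G=\langle f_1,\dots,f_s\rangle$ be an expanding rational semigroup. If $J(G)$ is connected, then it is locally connected.
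\end{thm}

\begin{thm}[{\bf Theorem B}]
Let $G=\langle f_1,\dots,f_s\rangle$ be an expanding rational semigroup whose Julia set is connected and is not a point. Put $h=\HD(J(G))$. Then we have the following.
\begin{itemize}
\item[(a)] $J(G)$ is an $\alpha$-H\"older curve if and only if $\alpha\le 1/h$.
\item[(b)] The number of components of $F(G)$ of diameter at least $r$ is $O(r^{-h})$ as $r\to0$.
\end{itemize}
\end{thm}

Every such Julia set is thus a $\frac12$-H\"older curve. The attractor of a system of complex affine contractions is the Julia set of the expanding semigroup generated by their inverses. Hence Theorem B contains the following.

\begin{cor}
Let $K\subset\C$ be the attractor of finitely many maps $z\mapsto a_jz+b_j$ with $0<|a_j|<1$. If $K$ is connected and is not a point, then $K$ is a $(1/\HD(K))$-H\"older curve.
\end{cor}

\begin{rem}
Theorem B gives a geometric meaning to the function $1/\HD(J(G))$ studied in \cite{SU10}. Consider an analytic family of expanding semigroups with the open set condition, whose Julia sets are connected and are not points. By Theorem B and the result of \cite{SU10} recalled in the introduction, the best H\"older exponent is a real-analytic and plurisuperharmonic function of the parameter.
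\end{rem}

Theorem A is trivial if $J(G)$ is a point. So, until Section~\ref{Examples}, we assume that $G$ is expanding and that $J=J(G)$ is a continuum with more than one point. We put $h=\HD(J)\ge1$. We record three simple facts.

\begin{lem}\label{basic}
The set $J$ contains no critical value of any $f_\om$, and $J\ne\oc$. For all but at most two points $y\in J$, and for every $n$, the set $\bigcup_{|\om|\ge n}f_\om^{-1}(y)$ is dense in $J$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{exp}. If $J=\oc$, then an iterate of $f_1$ has spherical derivative larger than $1$ everywhere. It has no critical point, so it is a M\"obius map, and it increases the area of the sphere. This is absurd.

By Montel's theorem, a closed backward invariant set with at least three points contains $J$. Since $J$ is infinite, at most two points have a finite backward orbit, and the backward orbit of every other point of $J$ is dense in $J$. As $J$ is perfect, it remains dense when finitely many points are removed.
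\end{proof}

All hypotheses and conclusions are invariant under M\"obius conjugation. We may therefore assume that $J\subset\C$ and that $J$ has Euclidean diameter less than $1$.

\section{Local connectivity}\label{LC}

In this section we prove Theorem A. We first construct a backward invariant neighborhood of $J$ with at most one hole in each Fatou component. Since $J$ is a continuum, each Fatou component is conformally a disc.

\begin{lem}\label{domain}
There is a bounded domain $X\subset\C$ containing $J$ with the following properties.
\begin{itemize}
\item[(a)] For each $j$, the domain $X$ contains no critical value of $f_j$, and $f_j^{-1}(X)$ is relatively compact in $X$.
\item[(b)] For each Fatou component $U$, either $U\subset X$, or $U\setminus X$ is a continuum and $U\cap X$ is an annulus.
\end{itemize}
\end{lem}

\begin{proof}
Let $\rho(z)$ be the spherical distance from $z$ to $J$. Choose $n$ with $C\eta^n\ge3$. By compactness, the inverse branches of the maps $f_\om$, $|\om|=n$, are defined and $\frac12$-Lipschitz on all balls of some fixed radius centered in $J$. So $\rho(z)\le\frac12\rho(f_\om(z))$ whenever $|\om|=n$ and $\rho(f_\om(z))$ is small. Put $\sigma=2^{-1/n}$ and
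$$
u(z)=\min\{\sigma^{|\om|}\rho(f_\om(z)):0\le|\om|<n\}.
$$
This function is continuous and vanishes exactly on $J$. It satisfies $u(z)\le\sigma u(f_j(z))$ whenever $u(f_j(z))$ is small. Hence, for small $\e>0$, the compact set $E_0=\{u\ge\e\}\subset F(G)$ is mapped into its own interior by each $f_j$. We take $\e$ so small that $E_0$ contains a neighborhood of $\infty$ and all critical values of the generators.

The set $E_0$ meets finitely many Fatou components $U_1,\dots,U_k$, and each generator maps each of them into one of them. Give each $U_l$ its hyperbolic metric. Let $E_t$ be the union of the closed $t$-neighborhoods of the sets $E_0\cap U_l$ in $U_l$. Fix $t$ so large that every $E_t\cap U_l$ is connected. For some $c\in(0,t)$, the $c$-neighborhood of each $f_j(E_0)$ lies in $E_0$. The Schwarz--Pick lemma gives
$$
f_j(E_t)\subset E_{t-c}\subset\operatorname{int}E_t .
$$

Let $X$ be the component of $\oc\setminus E_t$ containing $J$. Then $U_l\setminus X$ is the continuum $E_t\cap U_l$ with its holes in $U_l$ filled in, and all other Fatou components lie in $X$. This gives (b). Each of the finitely many components of $f_j^{-1}(X)$ is mapped onto $X$, so it meets $J$. Its closure is connected and misses $E_t$, so this closure lies in $X$. This gives (a).
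\end{proof}

Let $p:\D\to X$ be the universal covering, and put $\tJ=p^{-1}(J)$. For the rest of this section, distances in $\D$ and $X$ are hyperbolic.

\begin{lem}\label{chains}
For every $\e>0$, any two points of $\tJ$ are joined by a finite chain in $\tJ$ with steps smaller than $\e$.
\end{lem}

\begin{proof}
Let $Y$ be the open $(\e/3)$-neighborhood of $J$ in $X$. Project the geodesic between the two points to a smooth path in $X$. The compact set $\oc\setminus Y$ meets only finitely many Fatou components. Let $U$ be one of them. If $U\subset X$, delete from $U$ a point that is not on the path. Otherwise delete $U\setminus X$.

In both cases what remains is an annulus in $X$. Give it topological coordinates $S^1\times(0,1)$, with the end $1$ at $\partial U$. Then $S^1\times[a,1)\subset Y$ for some $a$. Deform the second coordinate $t$ to $\max\{t,a\}$. Doing this for each $U$ homotopes the path into $Y$, within $X$ and with fixed endpoints. The lift of the new path joins the two given points and stays within $\e/3$ of $\tJ$. This gives the chain.
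\end{proof}

By Lemma~\ref{domain}(a), each $f_\om:f_\om^{-1}(X)\to X$ is a covering, and $f_\om^{-1}(X)\subset X$. The inclusion of a relatively compact open subset into $X$ contracts hyperbolic metrics uniformly. So there is $\theta<1$ such that each $f_j$ expands the metric of $X$ by at least $1/\theta$ on $f_j^{-1}(X)$.

An {\bf $n$-lift} is a holomorphic map $\psi:\D\to\D$ such that $f_\om\circ p\circ\psi=p$ for some $\om$ of length $n$. It is $\theta^n$-Lipschitz and maps $\tJ$ into $\tJ$. If $f_\om(p(\zeta))=p(\xi)$, then covering theory provides such a lift with $\psi(\xi)=\zeta$. An {\bf $n$-link} is a pair $\{\psi(\xi),\psi(\xi')\}$, where $\psi$ is an $n$-lift and $\xi,\xi'\in\tJ$ are at distance at most $1$. Deck transformations send $n$-links to $n$-links, and an $n$-lift sends $1$-links to $(n+1)$-links.

\begin{lem}\label{local}
Let $\zeta\in\tJ$ and $n\ge1$. Then $\{\zeta,\zeta'\}$ is an $n$-link for all $\zeta'\in\tJ$ close enough to $\zeta$.
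\end{lem}

\begin{proof}
By \eqref{bss}, $J$ is the finite union of the closed sets $f_\om^{-1}(J)$ with $|\om|=n$. If $\zeta'$ is close to $\zeta$, then one of these sets contains both $p(\zeta')$ and $p(\zeta)$. For each such $\om$ with $f_\om(p(\zeta))\in J$, fix a corresponding lift $\psi$ and a point $\xi\in\tJ$ with $\psi(\xi)=\zeta$. Since $\psi$ is open, every $\zeta'$ near $\zeta$ is of the form $\psi(\xi')$ with $\dist(\xi,\xi')\le1$. If moreover $f_\om(p(\zeta'))\in J$, then $p(\xi')=f_\om(p(\zeta'))$ shows that $\xi'\in\tJ$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The deck group acts on $\tJ$ by isometries, with compact quotient. Apply Lemma~\ref{local} with $n=1$ and take a Lebesgue number. We get $\e>0$ such that any two points of $\tJ$ at distance less than $\e$ form $1$-links with a common third point. By Lemma~\ref{chains}, any two points of $\tJ$ are joined by a chain of $1$-links.

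There is $L$ such that, for two points at distance at most $1$, the chain can be chosen of diameter at most $L$. Indeed, a deck transformation moves the two points into a fixed compact subset of $\tJ$, and it suffices to fix chains between the points of a finite $(\e/2)$-net of that subset. Applying lifts, we see that the ends of any $n$-link are joined by a chain of $(n+1)$-links of diameter at most $L\theta^n$.

Start from an $n$-link and make this replacement repeatedly. We obtain an increasing sequence of chains whose steps tend to $0$. The closure of their union is a continuum in $\tJ$ that contains the given link and has diameter at most $2L\theta^n/(1-\theta)$. By Lemma~\ref{local}, each point of $\tJ$ is joined to all sufficiently close points of $\tJ$ by such continua. As $n$ is arbitrary, $\tJ$ is locally connected. Since $p$ is a local homeomorphism, so is $J$.
\end{proof}

\section{The diameter metric}

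In this section we prove the two estimates that replace the open set condition. From now on, discs $B(x,r)$ and diameters in $\C$ are Euclidean. For $x,y\in J$ put
$$
d(x,y)=\inf\{\diam K: K\subset J\text{ is a continuum containing }x\text{ and }y\}.
$$
This is a metric with $|x-y|\le d(x,y)<1$. By Theorem A it induces the usual topology of $J$. Its open balls $B_d(x,r)$ are connected, being unions of continua through $x$. A set is {\bf $r$-separated} if its distinct points are at distance at least $r$.

Fix $R\in(0,1)$ such that $B(y,8R)\subset X$ for all $y\in J$. All inverse branches $\varphi$ of all $f_\om$ are defined and univalent on these discs, with values in $X\subset\C$, and they send points of $J$ into $J$. Koebe's theorem gives a constant $C_0\ge1$ such that
\begin{equation}\label{koebe}
C_0^{-1}|\varphi'(y)|\le\frac{|\varphi(z)-\varphi(w)|}{|z-w|}\le C_0|\varphi'(y)|
\quad\text{for distinct }z,w\in B(y,4R).
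\end{equation}

By Theorem A there are continua $K_1,\dots,K_q\subset J$, of diameter at most $R$, whose interiors relative to $J$ are non-empty and cover $J$. A {\bf triod} is a union of three arcs that have one endpoint in common and are otherwise disjoint. If $J$ contains a triod, we shorten its arcs and renumber so that $K_1$ contains one.

Choose $y_a\in K_a$ outside the exceptional points of Lemma~\ref{basic}, and put $B_a=B(y_a,2R)$. By Lemma~\ref{basic}, \eqref{exp} and \eqref{koebe}, for all $a,b$ we can fix an inverse branch $\chi_{ab}$ with
$$
\chi_{ab}(K_a)\subset K_b\qquad\text{and}\qquad\diam\chi_{ab}(B_a)\le R .
$$
It is bi-Lipschitz on $B_a$.

\begin{lem}\label{copies}
There is $C_1\ge1$ with the following property. For all $x\in J$ and $0<r\le1$ there is a univalent map $S:B_1\to\C$ such that $S(K_1)\subset B_d(x,r)$ and
$$
C_1^{-1}r|z-w|\le|S(z)-S(w)|\le C_1r|z-w|\qquad\text{for all }z,w\in B_1 .
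$$
\end{lem}

\begin{proof}
By \eqref{bss} there is an infinite word along which the orbit of $x$ stays in $J$. By \eqref{exp} it has a shortest initial word $\om$ with $|f_\om'(x)|\ge2C_0/r$. The derivative of $f_j$ is bounded on $f_j^{-1}(J)$, so $|f_\om'(x)|$ is comparable to $1/r$. Put $y=f_\om(x)$, choose $b$ with $y\in K_b$, and let $\varphi$ be the inverse branch sending $y$ to $x$. By \eqref{koebe}, $\varphi(K_b)$ is a continuum in $J$ through $x$ of diameter less than $r$. So it lies in $B_d(x,r)$, and we take $S=\varphi\circ\chi_{1b}$.
\end{proof}

Disjoint $d$-balls may be extremely close to each other in the plane. The next proof uses only their disjointness.

\begin{prop}\label{packing}
There is $M$ such that $\sum_i r_i^h\le M$ for every finite family of pairwise disjoint balls $B_d(x_i,r_i)$ with $r_i\le1$.
\end{prop}

\begin{proof}
Multiplying all radii by a fixed small factor, we may assume that they are below any prescribed constant. In particular, we may assume that each ball lies in some $K_a$. It suffices to bound the sum over the balls in one $K_a$.

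Let $S_i$ be the map given by Lemma~\ref{copies} for the $i$-th ball. The maps $T_i=\chi_{a1}\circ S_i$ send $K_1$ onto pairwise disjoint subsets of $K_1$. They are contractions because the radii are small. They also satisfy $|T_i(z)-T_i(w)|\ge cr_i|z-w|$, with $c>0$ independent of the family. For contractions with disjoint images and lower Lipschitz bounds $b_i$, the attractor has Hausdorff dimension at least the solution $t$ of $\sum_i b_i^t=1$ \cite[Proposition 9.7]{Fa}. Our attractor lies in $J$, so $t\le h$. Therefore $\sum_i(cr_i)^h\le1$.
\end{proof}

The second estimate uses the topology of the plane.

\begin{lem}\label{triod}
For each triod $T\subset\C$ there is $\e>0$ such that $g(T)\cap T\ne\emptyset$ for every continuous map $g:T\to\C$ with $\sup_T|g(z)-z|<\e$.
\end{lem}

\begin{proof}
Let $o$ be the common endpoint, and let $\Delta$ be a disc centered at $o$ which all three arcs leave. Let $L_1,L_2,L_3$ be the arcs, stopped at their first points on $\partial\Delta$. They divide $\Delta$ into three Jordan domains $\Delta_1,\Delta_2,\Delta_3$, numbered so that $\overline{\Delta_j}\cap L_j=\{o\}$. Choose $z_j\in L_j\cap\Delta$ different from $o$, and let $T'$ be the union of the three subarcs from $o$ to the points $z_j$. Take $\e$ smaller than $\dist(T',\partial\Delta)$ and than each $\dist(z_j,\overline{\Delta_j})$. If $g(T)$ missed $T$, the connected set $g(T')$ would lie in one $\Delta_j$. But $g(z_j)\notin\Delta_j$.
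\end{proof}

\begin{prop}\label{doubling}
Suppose that $J$ contains a triod. For each $\tau\in(0,1)$ there is an integer $N(\tau)$ with the following property. For every $r>0$, a subset of $J$ that lies in a Euclidean disc of radius $r$ and is $\tau r$-separated for $d$ has at most $N(\tau)$ points.
\end{prop}

\begin{proof}
Let $\{x_i\}\subset B(x,r)$ be such a set. We may assume $\tau r<1$, since otherwise it has at most one point. The balls $B_d(x_i,\tau r/2)$ are disjoint. Lemma~\ref{copies} gives maps $S_i$ for these balls, so the sets $S_i(K_1)$ are disjoint. The lower Lipschitz bound of $S_i$ is $cr$, where $c=\tau/(2C_1)$.

Let $\e<R/2$ be as in Lemma~\ref{triod} for a triod $T\subset K_1$. The maps $(S_i-x)/r$ on $K_1$ are bounded by $2$ and are $C_1$-Lipschitz. By the Arzel\`a--Ascoli theorem, if their number exceeds some $N(\tau)$, there are $i\ne j$ with $|S_i-S_j|<\e cr$ on $K_1$. For $z\in K_1$, the set $S_i(B(z,\e))$ contains $B(S_i(z),\e cr)$. Hence $g=S_i^{-1}\circ S_j$ is defined on $K_1$ and moves each point by less than $\e$. By Lemma~\ref{triod}, $S_i(T)$ meets $S_j(T)$. This is a contradiction.
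\end{proof}

\section{Construction of H\"older curves}

In this section we prove a statement that involves no dynamics. Throughout the section, balls and diameters refer to the metric $d$.

\begin{prop}\label{curve}
Let $(K,d)$ be a continuum of diameter less than $1$, and let $h\ge1$. Assume the following.
\begin{itemize}
\item[(i)] All open balls are connected.
\item[(ii)] For each $\tau\in(0,1)$ there is an integer $N(\tau)$ such that, for all $r>0$, a $\tau r$-separated subset of a ball of radius $r$ has at most $N(\tau)$ points.
\item[(iii)] There is $M$ such that $\sum_i r_i^h\le M$ for all finite families of disjoint open balls with radii $r_i\le1$.
\end{itemize}
Then $K$ is a $(1/h)$-H\"older curve.
\end{prop}

Put
$$
N_0=N(1/4),\qquad A=1+8N_0,\qquad \kappa=\frac1{4(A+1)},\qquad \ell_k=\kappa^k .
$$
Fix $n\ge1$. No constant below depends on $n$. Let $V$ be a maximal $\ell_n$-separated subset of $K$. Join distinct $v,w\in V$ by an edge if $B_d(v,\ell_n)\cap B_d(w,\ell_n)\ne\emptyset$. Edges have length less than $2\ell_n$. For $Z\subset K$ put
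$$
V(Z)=\{v\in V:B_d(v,\ell_n)\cap Z\ne\emptyset\}.
$$
These balls cover $K$, so $V(Z)$ is connected in the graph whenever $Z$ is connected.

We begin with a connected version of the dyadic cubes of Christ \cite{Ch}.

\begin{lem}\label{cells}
There are partitions $\Q_0,\dots,\Q_n$ of $V$, each refining the previous one, such that $\Q_0=\{V\}$ and $\Q_n$ consists of singletons. Each cell $Q\in\Q_k$ is connected in the graph and has a center $x_Q\in Q$ with
$$
V\cap B_d(x_Q,\ell_k/4)\subset Q,\qquad \diam Q\le A\ell_k .
$$
The centers of the cells of $\Q_k$ are $\ell_k$-separated.
\end{lem}

\begin{proof}
The singletons have these properties for $k=n$. Suppose that $\Q_{k+1}$ is given. As centers of level $k$, take a maximal $\ell_k$-separated subset of $V$. For a center $x$ and $t>0$, let $W(x,t)$ be the union of the cells of $\Q_{k+1}$ that meet $V(B_d(x,t))$. This set is connected by (i). It lies in $B_d(x,t+\ell_k/4)$, because $\ell_n+A\ell_{k+1}\le\ell_k/4$. Thus the sets $W(x,\ell_k/4)$ are disjoint, while the sets $W(x,\ell_k)\subset B_d(x,2\ell_k)$ cover $V$.

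First assign $W(x,\ell_k/4)$ to $x$. By (ii), we can color the centers with $N_0$ colors so that centers of the same color are $4\ell_k$-separated. For each color, the sets $W(x,\ell_k)$ are then disjoint. Treat the colors in turn. For a center $x$ of the current color, consider a connected component of the unassigned part of $W(x,\ell_k)$. It is a union of cells of $\Q_{k+1}$, and it is adjacent to a vertex of $W(x,\ell_k)$ that was assigned before this round. Assign the whole component to the same center as that vertex.

The set assigned to a center stays connected, and its radius about that center grows by at most $4\ell_k$ in each round. After $N_0$ rounds all vertices are assigned, and the radii are at most $(\frac12+4N_0)\ell_k$. This defines $\Q_k$. For $k=0$ there is only one center, since $\diam K<1$.
\end{proof}

\begin{lem}\label{mass}
There is a measure $m$ on $V$ with $m(V)\le8^hM$ and $m(Q)\ge\ell_k^h$ for all $0\le k\le n$ and $Q\in\Q_k$.
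\end{lem}

\begin{proof}
Regard each cell as labeled by its level. Put $\Phi(Q)=\ell_n^h$ on $\Q_n$. For $Q\in\Q_k$ with $k<n$, put
$$
\Phi(Q)=\max\Bigl\{\ell_k^h,\ \sum_{Q'\in\Q_{k+1},\,Q'\subset Q}\Phi(Q')\Bigr\}.
$$
Then $\Phi(V)=\sum_i\ell_{k_i}^h$ for some partition of $V$ into cells $Q_i\in\Q_{k_i}$. For $i\ne j$ we have $x_{Q_j}\notin Q_i$, so $d(x_{Q_i},x_{Q_j})\ge\ell_{k_i}/4$. The balls $B_d(x_{Q_i},\ell_{k_i}/8)$ are therefore disjoint, and (iii) gives $\Phi(V)\le8^hM$. Give $V$ the mass $\Phi(V)$, and divide the mass of each cell among its subcells of the next level in proportion to $\Phi$. By induction, $m(Q)\ge\Phi(Q)\ge\ell_k^h$.
\end{proof}

Working from level $n$ to level $0$, choose a spanning tree $\mathcal T$ of the graph in which every cell spans a subtree. Contracting the cells of one level again gives a tree.

Choose a root, and let $\mathcal T_v$ consist of $v$ and its descendants. At each vertex that has children, select one child $w$ for which $\diam\mathcal T_w$ is largest. Call this child, and the edge leading to it, {\bf principal}. The principal edges split $V$ into disjoint descending paths, possibly single vertices, which we call {\bf spines}. The {\bf span} of a path is the distance between its endpoints.

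\begin{lem}\label{spine}
There are $c_2,C_2>0$ such that every descending path of span $r\ge C_2\ell_n$ contains a subpath of a spine with span at least $c_2r$.
\end{lem}

\begin{proof}
Put $N_1=N(\kappa/(16A))$ and $C_2=\max\{8A,16N_1\}$. Let the path descend from $x$ to $y$, and let $k$ be the least integer with $A\ell_k\le r/8$. Then $1\le k\le n$ and $\ell_k>\kappa r/(8A)$. Since $A\ge9$, all edges are shorter than $r/36$. Let $P$ be the part of the path from $x$ to its first vertex at distance at least $r/4$ from $x$. It lies in $B_d(x,r/2)$.

Suppose that $P$ passes from a vertex $v$ to a non-principal child $w$. Then $\mathcal T_w$ contains $w$ and $y$, so its diameter is at least $r/2$. Hence the principal child $w'$ of $v$ also satisfies $\diam\mathcal T_{w'}\ge r/2$. It follows that $\mathcal T_{w'}$ contains an edge leaving the cell of $\Q_k$ that contains $w'$. Both ends of this edge lie in $B_d(x,r)$. Different vertices $v$ give disjoint subtrees $\mathcal T_{w'}$, and so they give different edges.

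By (ii), at most $N_1$ cells of $\Q_k$ meet $B_d(x,r)$, because their centers lie in $B_d(x,2r)$. Fewer than $N_1$ edges of $\mathcal T$ join two different cells among these. Thus $P$ has fewer than $N_1$ non-principal edges. Deleting them leaves at most $N_1$ subpaths of spines, whose spans add up to at least $r/4-2N_1\ell_n\ge r/8$. We take $c_2=1/(8N_1)$.
\end{proof}

The next lemma is a weighted form of Keszegh's theorem on coloring points with respect to bottomless rectangles \cite{Ke}. We include the proof.

\begin{lem}\label{labels}
Let finitely many points in a row carry non-negative weights. They can be labeled ``down'' or ``up'' so that the following holds for every block $I$ of consecutive points. The points of $I$ with either given label have total weight at least one quarter of the weight that remains in $I$ after its three heaviest points are removed.
\end{lem}

\begin{proof}
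Insert the points in order of decreasing weight. We keep two properties among the inserted points: the labeled ones alternate, and no two unlabeled ones are neighbors. A new point has at most one unlabeled neighbor. If it has none, leave it unlabeled. If it has one, give the two points opposite labels, in the order that preserves alternation. At the end, label the remaining points arbitrarily.

At every stage, any four consecutive inserted points include both labels. Let $\nu(t)$ be the number of points of $I$ with weight greater than $t$. Each label is then carried by at least $\frac14\max\{\nu(t)-3,0\}$ of these points. Integration over $t>0$ proves the lemma.
\end{proof}

The {\bf bush} of a vertex $v$ consists of $v$ and the subtrees $\mathcal T_w$ of its non-principal children. Let $\beta(v)$ be its $m$-measure. We label the vertices of each spine by Lemma~\ref{labels}, with the weights $\beta$.

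\begin{lem}\label{fair}
There are $c_3,C_3>0$ with the following property. If $P$ is a subpath of a spine with span $r\ge C_3\ell_n$, then the interior vertices of $P$ with either given label have total weight at least $c_3r^h$.
\end{lem}

\begin{proof}
Put $C_3=6(A+2)$, and let $k$ be the least integer with $C_3\ell_k\le r$. Then $1\le k\le n$ and $\ell_k>\kappa r/C_3$. Each cell of $\Q_k$ that meets $P$ does so in a subpath, of span at most $A\ell_k$. So $P$ meets at least six cells, and at least four of them contain neither endpoint of $P$.

Let $Q$ be one of these four cells. The parent and the principal child of each $v\in Q\cap P$ both lie on $P$. Since $Q$ is a subtree, it is covered by the bushes of the vertices of $Q\cap P$. Hence
$$
\sum_{v\in Q\cap P}\beta(v)\ge m(Q)\ge\ell_k^h .
$$
One of the four cells contains none of the three heaviest interior vertices of $P$. By Lemma~\ref{labels}, each label has weight at least $\ell_k^h/4$.
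\end{proof}

\begin{proof}[Proof of Proposition~\ref{curve}]
We define the tour of a spine recursively. Walk from its top to its bottom and back. Serve each vertex labeled ``down'' on the way down, and each vertex labeled ``up'' on the way up. To serve $v$, wait at $v$ for time $m(\{v\})$. Then, for each non-principal child $w$ of $v$, step to $w$, tour the spine that starts at $w$, and step back. Steps take no time, so serving $v$ takes time $\beta(v)$.

The tour of the spine through the root crosses each edge exactly once in each direction, and it waits at each vertex exactly once. The waiting periods define a step function $\gamma_n$ from $[0,m(V)]$ onto $V$. We claim that
\begin{equation}\label{approx}
d(\gamma_n(a),\gamma_n(b))\le C_4\bigl(|a-b|^{1/h}+\ell_n\bigr),
\end{equation}
with $C_4$ independent of $n$.

Let $a<b$, and let $r$ be the left side of \eqref{approx}. We may assume that $r/\ell_n$ exceeds a large constant. The path in $\mathcal T$ from $\gamma_n(a)$ to $\gamma_n(b)$ first ascends and then descends. One of these two parts has span at least $r/2$. By Lemma~\ref{spine}, it contains a subpath $P$ of a spine with span at least $c_2r/2$. Between the times $a$ and $b$, the tour crosses all edges of $P$ in one direction. In doing so it completely serves every interior vertex of $P$ whose label is that direction. Lemma~\ref{fair} gives $b-a\ge c_3(c_2r/2)^h$, which proves \eqref{approx}.

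Since $m(V)\le8^hM$, we may rescale the domain of $\gamma_n$ to $[0,1]$ and keep \eqref{approx} with another constant. Choose a subsequence of $(\gamma_n)$ that converges at all rational points. By \eqref{approx} it converges uniformly to a $(1/h)$-H\"older map $\gamma:[0,1]\to K$. The image of $\gamma_n$ is $\ell_n$-dense in $K$, so the compact set $\gamma([0,1])$ is all of $K$.
\end{proof}

\section{Optimal parametrization of Julia sets}\label{Main}

In this section we combine the preceding results.

\begin{proof}[Proof of Theorem B]
(a) An $\alpha$-H\"older curve has Hausdorff dimension at most $1/\alpha$. So it suffices to show that $J$ is a $(1/h)$-H\"older curve.

Suppose first that $J$ contains a triod. By Propositions~\ref{packing} and~\ref{doubling}, the space $(J,d)$ satisfies the hypotheses of Proposition~\ref{curve}. Since $|x-y|\le d(x,y)$, the resulting map is also $(1/h)$-H\"older for the Euclidean and spherical distances.

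Suppose next that $J$ contains no triod. A locally connected continuum with more than one point and no triod is an arc or a simple closed curve \cite[Chapter VIII]{Na}. So there is a continuous surjection $g:[0,1]\to J$ that is injective, except that possibly $g(0)=g(1)$. Given a partition $0=a_0<\dots<a_k=1$, put $r_i=|g(a_i)-g(a_{i-1})|$. If $r_i>0$, the $i$-th subarc contains a point $z_i$ at distance at least $r_i/2$ from both of its ends. The ball $B_d(z_i,r_i/2)$ is connected and misses these ends, so it lies in the open subarc. These balls are therefore disjoint, and Proposition~\ref{packing} gives $\sum_ir_i^h\le2^hM$. Thus $g$ has finite $h$-variation. A continuous path of finite $h$-variation has a $(1/h)$-H\"older reparametrization \cite[Chapter 5]{FV}. This proves (a).

(b) If $J$ contains no triod, then $F(G)$ has at most two components. So assume that it contains one. We may use Euclidean diameters and ignore the component containing $\infty$. Let $r\le1$, and take a maximal subset of $J$ that is $r$-separated in the Euclidean distance. By Proposition~\ref{packing} it has at most $2^hMr^{-h}$ points. A Fatou component of diameter at least $5r$ contains an arc crossing the annulus $\{r<|z-x|<2r\}$ for one of these points $x$.

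Suppose that $k\ge2$ different components cross the same annulus. Choose one crosscut in each. The crosscuts divide the annulus into $k$ sectors. In each sector, some arc of the circle $|z-x|=3r/2$ joins the two sides. This arc meets $J$, because the sides lie in different Fatou components. A continuum in $J$ that joins two such points from different sectors must leave the annulus. We thus get $k$ points in $B(x,2r)$ that are $(r/2)$-separated for $d$. Proposition~\ref{doubling} gives $k\le N(1/4)$, and (b) follows.
\end{proof}

\section{Examples}\label{Examples}

We first describe families to which the theorems apply although the Bowen parameter is as large as we please.

\begin{ex}
Let $G=\langle z^2+c_1,\dots,z^2+c_s\rangle$, where all $|c_j|<1/4$. Each generator maps the closed disc $\{|z|\le1/2\}$ into its interior. So the closure of the finite postcritical set is a bounded subset of $F(G)$, and $G$ is expanding by the hyperbolicity criterion recalled in \cite[Section 2]{SU10}. A semigroup generated by quadratic polynomials with bounded finite postcritical set has a connected Julia set \cite[Theorem 2.15]{S11}. Hence $J(G)$ is a $(1/\HD(J(G)))$-H\"older curve for every such choice of the $c_j$.

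As the $c_j$ tend to $0$, the Bowen parameter tends to $1+\log s/\log2$ \cite[Section 8]{SU10}. For $s\ge3$ and small $c_j$ it exceeds $2$, so the open set condition fails. The reciprocal of the Bowen parameter can thus be arbitrarily small, while the exponent in Theorem B is always at least $1/2$.
\end{ex}

\begin{ex}
Let $|a|\ne0,1$. Every pair of quadratic polynomials near $(az^2,z^2)$ generates an expanding semigroup with connected Julia set, for the same reasons as above. For almost every such pair the Julia set has positive area \cite{SU13}. By Theorem B, each of these sets of positive area is filled by a $\frac12$-H\"older curve, and it has $O(r^{-2})$ complementary components of diameter at least $r$.
\end{ex}

For a single hyperbolic rational map, every component of the Julia set is locally connected \cite{PT}. We finish by showing that Theorem A has no such extension.

\begin{prop}
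There is an expanding polynomial semigroup whose Julia set has a component that is not locally connected.
\end{prop}

\begin{proof}
Put $b=e^{1/2}$ and $\mathcal A=\{1\le|z|\le e\}$. For large $t>0$, let $G$ be generated by
$$
f_1(z)=z^3,\quad f_2(z)=e^{-2}z^3,\quad f_3(z)=t(z-b),\quad f_4(z)=t(z-b)-2 .
$$
We have $f_1^{-1}(\mathcal A)=\{1\le|z|\le e^{1/3}\}$ and $f_2^{-1}(\mathcal A)=\{e^{2/3}\le|z|\le e\}$. The other two preimages of $\mathcal A$ lie in $\{e^{2/5}<|z|<e^{3/5}\}$. Hence $J=J(G)\subset\mathcal A$. Since $|f_j'|>1$ on $f_j^{-1}(\mathcal A)$ for each $j$, the semigroup is expanding.

The circles $|z|=1$ and $|z|=e$ are the Julia sets of $f_1$ and $f_2$. So $J$ contains the unit circle and the circles $\Gamma_n=\{\log|z|=3^{-n}\}$, $n\ge0$. The circle $\log|z|=2/5$ misses $J$, and $J\cap f_1^{-1}(\mathcal A)=f_1^{-1}(J)$. By induction, all the circles $\log|z|=\frac25\,3^{-n}$ miss $J$. Thus no connected subset of $J$ meets both $\Gamma_n$ and the unit circle.

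In the coordinate $w=f_3(z)$, the part of $J$ in $\{e^{2/5}<|z|<e^{3/5}\}$ is $J\cup(J+2)$. The circle $|w-2|=1$ meets the unit circle and every $\Gamma_n$. So one component contains $w=-1$ and all the points $w_n=-\exp(3^{-n})$, which converge to $-1$. Since $e<3$, the set $J+2$ misses a neighborhood of $-1$. Inside that neighborhood, no connected subset of the component contains both $-1$ and $w_n$. The component is therefore not locally connected.
\end{proof}

\end{document}
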